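\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Tc}{\mathcal{T}^{\circ}}
\newcommand{\mon}{\langle\underline{e}\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

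\title{Vectorial Drinfeld modular forms for arbitrary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pellarin developed the analytic theory of vector-valued Drinfeld modular forms for the representations `of the first kind' of $\Gamma=\GL_2(\FF_q[\theta])$. We treat all the finite-dimensional representations of $\Gamma$ over a complete extension of $\CC_\infty$. The forms always have expansions in the field of uniformizers, and we determine the closed subfield that they generate. They are stable under Serre's derivatives, and they make up a free module of finite rank over the scalar forms. The dimensions satisfy a Riemann--Roch identity, which gives their exact value in every weight when the representation is bounded. Unbounded representations of dimension three can have cusp forms of arbitrarily negative weight.

The Hecke operators are the one part of the theory that does not extend. At almost all primes they factor through representations which are polynomial in the basic ones, and we list the irreducible representations that possess them.
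\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to extend the analytic theory of vector-valued Drinfeld modular forms to all the finite-dimensional representations of $\Gamma=\GL_2(\FF_q[\theta])$. The scalar theory goes back to Goss \cite{GOS} and Gekeler \cite{GEK}. Vector-valued forms over Tate algebras appeared in Pellarin's work on $L$-values \cite{PEL1}. They were studied by Pellarin and Perkins \cite{PP} for one representation of dimension two, and by Chen and Gezmi\c{s} \cite{CG} in higher rank.

The general theory is the subject of Pellarin's memoir \cite{PEL}. Modular forms are defined there for every representation with coefficients in a field of rational functions over $\FF_q$. Their basic properties are proved for the representations of the first kind, and the general case is left open.

\subsection{The setting}
Let $q$ be a power of a prime $p$. We set $A=\FF_q[\theta]$ and $K_\infty=\FF_q((1/\theta))$, with $|\theta|=q$. Let $\CC_\infty$ be the completion of an algebraic closure of $K_\infty$, and $\Omega=\CC_\infty\setminus K_\infty$. The usual uniformizer is $u(z)=\exp_C(\widetilde{\pi}z)^{-1}$, where $\exp_C$ is the Carlitz exponential and $\widetilde\pi$ its period. The words \emph{at infinity} mean `as $u(z)\to0$'. For $\gamma=\sm abcd$ we write $J_\gamma(z)=cz+d$. We use the subgroups
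$$U=\{T_a=\sm1a01:a\in A\}\subset H=\{\sm**01\}\subset B=\{\sm**0*\}\subset\Gamma.$$

We fix a complete valued field extension $L$ of $\CC_\infty$ and a representation
$$\Gamma\xrightarrow{\rho}\GL_N(L),\qquad V=L^{N\times1}.$$
After splitting $V$ under the center, we may and always do suppose that $\rho$ has a \emph{degree} $l\in\ZZ/(q-1)\ZZ$, that is, $\rho(\nu I_2)=\nu^{-l}I_N$ for $\nu\in\FF_q^\times$. The weights $w$ considered for $\rho$ are the integers congruent to $l$; there are no non-zero forms in the other weights.

\begin{Definition}\label{def-modular}
Let $f:\Omega\to V$ be rigid analytic, with
\begin{equation}\label{functional}
f(\gamma(z))=J_\gamma(z)^w\rho(\gamma)f(z),\qquad\gamma\in\Gamma.
\end{equation}
It is a \emph{weak modular form} if $u^kf$ is bounded at infinity for some $k$, a \emph{modular form} if $f$ is bounded at infinity, and a \emph{cusp form} if $f\to0$ at infinity. The corresponding $L$-vector spaces are $M^!_w(\rho)\supset M_w(\rho)\supset S_w(\rho)$.
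\end{Definition}

This is the definition of \cite{PEL}. In that work $\rho$ has coefficients in $\FF_q(\underline t_\Sigma)$ for a finite set of variables $\underline t_\Sigma$, and $L=\KK_\Sigma$ is the completion of $\CC_\infty(\underline t_\Sigma)$ for the Gauss norm. Such a representation is \emph{bounded}, meaning that its image is bounded.

\subsection{The hypothesis of the first kind}
A ring homomorphism $\chi$ from $A$ to a matrix algebra defines a representation
$$\rho_\chi\sm abcd=\sm{\chi(a)}{\chi(b)}{\chi(c)}{\chi(d)}.$$
The representations \emph{of the first kind} are built from the $\rho_\chi$, with $\chi:A\to\FF_q(\underline t_\Sigma)^{n\times n}$ injective and $\FF_q$-linear, by sums, duals, tensor products, and symmetric and exterior powers.

For these, \cite[Theorem A]{PEL} provides expansions in a valued \emph{field of uniformizers} $(\mathfrak K,v)$, Hecke operators, and Serre's derivatives. By \cite[Theorem B and \S5.2]{PEL}, the forms with values in a certain dense subfield $\LL_\Sigma\subset\KK_\Sigma$ span a space of dimension at most $N(1+\lfloor\frac w{q+1}\rfloor)$, or twice this if $q=2$, and at most $\dim V^U$ in weight one. Over $\KK_\Sigma$, finiteness is proved for one family of tensor products \cite[Theorem F]{PEL}.

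The hypothesis is a strong one. Nagao's theorem \cite[II.1.6]{TREES} states that
\begin{equation}\label{nagao}
\Gamma=G_0*_{B_0}B,\qquad G_0=\GL_2(\FF_q),\quad B_0=B\cap G_0.
\end{equation}
Thus, as in Reiner \cite{REI}, every $\FF_q$-linear map $\lambda:A\to\FF_q[t]$ with $\lambda(1)=1$ defines a representation which is the identity on $G_0$ and sends $T_a$ to $\sm1{\lambda(a)}01$. These are uncountably many and pairwise non-isomorphic, while the representations of the first kind are countable in number. The representations induced from non-congruence subgroups give further examples.

\subsection{Statement of the results}
The elements of $\mathfrak K$ are Laurent series in $u$ whose coefficients are entire functions called tame series. Let $\mathfrak F\subset\mathfrak K$ consist of the series such that the translates by $A$ of each coefficient span a finite-dimensional space (see \S\ref{sec-tame}).

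\medskip

\noindent{\bf Theorem A.} {\em For every representation $\rho$ the following properties hold.
\begin{enumerate}
\item There is a natural embedding $\iota:M_w^!(\rho)\to\mathfrak F^{N\times1}$.
\item A weak modular form $f$ is a modular form if and only if $v(\iota f)\geq0$, and a cusp form if and only if $v(\iota f)>0$.
\item The set $\mathfrak F$ is a complete field with $L((u))\subset\mathfrak F\subsetneq\mathfrak K$. As $\rho$ and $w$ vary, the entries of the series $\iota f$ span a dense subspace of $\mathfrak F$.
\item For $n\geq1$, Serre's derivative $\partial_n^{(w)}$ maps $M_w(\rho)$ to $S_{w+2n}(\rho\det^{-n})$.
\end{enumerate}}

\medskip

This removes the hypothesis on $\rho$ from every part of \cite[Theorem A]{PEL} except the one on Hecke operators. By (3), no smaller complete field would do. See Theorems \ref{thm-expansion} and \ref{thm-serre}, Proposition \ref{prop-F} and Corollary \ref{cor-dense}.

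We call $\rho$ \emph{moderate} if $\rho(U)$ is bounded. All the forms take their values in the largest moderate subrepresentation $V^b$ of $V$ (Lemma \ref{lem-moderate}), so nothing is lost by supposing $\rho$ moderate. In this case we set
$$\kappa(\rho)=\inf\log_q\|\rho(S)\|\in[0,\infty[,\qquad S=\sm0{-1}10,$$
where the infimum is over the operator norms attached to the $B$-invariant ultrametric norms of $V$. If $\rho$ is bounded, then $\kappa(\rho)=0$.

Let $\nu$ generate $\FF_q^\times$, and let $\gamma_1\in G_0$ be of order $q^2-1$, with an eigenvalue $\zeta$. Write the eigenvalues of $\rho\sm\nu001$ as $\nu^{-m_i}$ with $1\leq m_i\leq q-1$, and those of $\rho(\gamma_1)$ as $\zeta^{-n_i}$. With $\{\cdot\}$ the fractional part, put
$$d_w(\rho)=\sum_{i=1}^N\left(1+\frac w{q^2-1}-\frac{m_i}{q-1}-\Big\{\frac{w-n_i}{q^2-1}\Big\}\right).$$
We set $\rho^*={}^t\rho^{-1}$ and $\rho^\vee=\rho^*\det^{-1}$. Finally, $g$ and $\Delta$ are the usual scalar forms of weights $q-1$ and $q^2-1$.

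\medskip

\noindent{\bf Theorem B.} {\em For every representation $\rho$, the $L[g,\Delta]$-modules $\bigoplus_wM_w(\rho)$ and $\bigoplus_wS_w(\rho)$ are free of rank $\dim V^b$. In particular, each $M_w(\rho)$ has finite dimension. If $\rho$ is moderate, then:
\begin{enumerate}
\item In every weight, $\dim S_w(\rho)-\dim S_{2-w}(\rho^\vee)=d_w(\rho)$.
\item If $w>\kappa(\rho)$, then $\dim S_w(\rho)=d_w(\rho)$ and $\dim M_w(\rho)=d_w(\rho)+\dim V^H$.
\item We have $M_w(\rho)=0$ for $w<-\kappa(\rho)$, and $S_w(\rho)=0$ for $w<2-\kappa(\rho)$. If $\rho$ is bounded, then $M_0(\rho)=V^\Gamma$.
\end{enumerate}}

\medskip

For a bounded representation, hence for every $\rho:\Gamma\to\GL_N(\FF_q(\underline t_\Sigma))$, this determines all the dimensions. In degree one it gives $\dim M_1(\rho)=\dim V^H$. For $w\geq0$ it gives
$$\dim M_w(\rho)\leq N\Big(1+\Big\lfloor\frac w{q^2-1}\Big\rfloor\Big),$$
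with equality for the trivial representation. The proof is in \S\ref{sec-structure}, where we also treat other coefficient rings such as $\LL_\Sigma$.

For unbounded $\rho$, Theorem B does not compute the individual dimensions in the range $|w|\leq\kappa(\rho)$. The next result, proved in \S\ref{sec-negative}, shows that they cannot even be bounded in terms of $N$ and $w$.

\medskip

\noindent{\bf Theorem C.} {\em For every $k\geq1$ there is a representation $\rho_k:\Gamma\to\GL_3(\CC_\infty)$ of degree $0$, with $\rho_k(U)$ finite, which has a non-zero cusp form of weight $q+1-2q^k$. Consequently $\dim S_w(\rho_k)\to\infty$ as $k\to\infty$, for every multiple $w$ of $q-1$.}

\medskip

We turn to Hecke operators. For a monic prime $P$, let $\Lambda_P$ be the set consisting of $\delta_0=\sm P001$ and of the matrices $\sm1b0P$ with $|b|<|P|$. By a \emph{Hecke operator at $P$} we mean any family of matrices $C_\delta\in L^{N\times N}$ such that
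\begin{equation}\label{hecke-shape}
f\mapsto\sum_{\delta\in\Lambda_P}C_\delta\,J_\delta(z)^{-w}f(\delta(z))
\end{equation}
maps $S_w(\rho)$ to $M_w(\rho)$ for all $w$. The operators of \cite{PEL} have $C_\delta=\rho(\delta)^{-1}$.

We call $\rho$ \emph{polynomial} if there is an $\FF_q$-algebra map $\chi:A\to\overline L{}^{n\times n}$ such that the entries of $\rho(\gamma)$ are fixed polynomials, over the algebraic closure $\overline L$, in the entries of $\rho_\chi(\gamma)$. Over $\FF_q(\underline t_\Sigma)$ with $\Sigma\neq\emptyset$, these are exactly the subquotients of the representations of the first kind (Lemma \ref{lem-first-kind}).

\medskip

\noindent{\bf Theorem D.} {\em Let $\rho$ be moderate.
\begin{enumerate}
\item If $\rho$ has, at one prime, a Hecke operator with invertible matrices $C_\delta$, then $\rho$ is polynomial.
\item For all but finitely many $P$, every Hecke operator at $P$ factors through the forms for a polynomial quotient of $\rho$, and takes its values in the forms for a polynomial subrepresentation of $\rho$.
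\item Suppose that $L$ is algebraically closed and $\rho$ is irreducible. Then $\rho$ has non-zero Hecke operators at infinitely many primes if and only if
\begin{equation}\label{tensor}
\rho\cong\det{}^m\otimes\bigotimes_i\Sym^{s_i}(\rho_{\chi_i})
\end{equation}
for ring homomorphisms $\chi_i:A\to L$. In this case $M_w(\rho)$ and $S_w(\rho)$ carry a totally multiplicative system of Hecke operators.
\end{enumerate}}

\medskip

So the hypothesis of \cite{PEL} is necessary for its Hecke operators, up to passing to subquotients. Part (2) is an analogue, for representations whose image may be infinite, of Atkin's conjecture on non-congruence subgroups of $\SL_2(\ZZ)$, settled by Serre, Thompson \cite{THO} and Berger \cite{BER}. The proof is in \S\ref{sec-hecke}.

\subsubsection*{Origin of the methods}
The tame series, the matrices $\Phi$ of \S\ref{sec-qp} and the Poincar\'e series built from them come from \cite{PEL}. We replace the specialization at roots of unity used there by a maximum principle (Lemma \ref{lem-decay}), and the tensor constructions by interpolation on $A$ (Proposition \ref{prop-interpolation}). The use of the polynomial growth of $\rho$ follows Knopp and Mason \cite{KM}. The classical models for Theorem B are the free module theorem of Marks and Mason \cite{MM} and the dimension formulas of Candelori and Franc \cite{CF}. The vanishing of cusp forms of weight one for congruence subgroups is due to Gekeler; see \cite{COR}. The idea of applying the congruence subgroup property to Hecke operators is Serre's \cite{THO}.

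\section{Preliminaries}

In this section we fix our conventions and prove three estimates which are used throughout.

\subsubsection*{Notation}
\begin{itemize}
\item $f|_w\gamma=J_\gamma^{-w}\,f\circ\gamma$ and $f|_{w,\rho}\gamma=\rho(\gamma)^{-1}f|_w\gamma$.
\item $d_\nu=\sm\nu001$ for $\nu\in\FF_q^\times$.
\item $\DD_n$ is the $n$-th divided derivative in $z$.
\item $|z|_\Im$ is the distance from $z$ to $K_\infty$.
\item $h$ is the cusp form of weight $q+1$ for $\det^{-1}$, and $\Delta=-h^{q-1}$.
\end{itemize}

We recall from \cite{GEK} that $h$ has no zero on $\Omega$, and that $g$ and $-h/u$ lie in $1+u^{q-1}\CC_\infty[[u^{q-1}]]$. We have $u(z)\to0$ if and only if $|z|_\Im\to\infty$, and the symbols $O$, $o$ refer to this limit. Every $\Gamma$-orbit meets $\{|z|_\Im\geq1\}$, and
\begin{equation}\label{imaginary}
|\gamma(z)|_\Im=|z|_\Im\,|cz+d|^{-2},\qquad|cz+d|\geq|c|\,|z|_\Im\qquad(\gamma\in\Gamma).
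\end{equation}
On an affinoid of $\Omega$, the ratio $|cz+d|/\max(|c|,|d|)$ is bounded below by a positive constant. Since $K_\infty=A+\theta^{-1}\FF_q[[\theta^{-1}]]$,
\begin{equation}\label{translate}
\text{every $z$ has a translate $z'\in z+A$ with }|z'|\leq\max(|z|_\Im,q^{-1}).
\end{equation}

\subsection{Analytic functions with values in a Banach space}
A function with values in a $\CC_\infty$-Banach space is analytic if, on each affinoid, it is a uniform limit of rational functions without poles there. Its values lie in a closed subspace of countable type, which has an $\alpha$-orthogonal basis for every $\alpha<1$ \cite[\S2.7.2]{BGR}. Working coordinatewise, we may therefore use the identity theorem, Cauchy's inequalities, and the Mittag-Leffler decomposition on a disk with holes, for which the supremum norm is the maximum of the norms of the parts \cite[\S2.2]{FP}.

In the same way, an $A$-periodic analytic function on $\Omega$ is a Laurent series $\sum c_nu^n$ near infinity. If it is $o(u^k)$, then $c_n=0$ for $n\leq k$. An entire function which is bounded at infinity is constant, because $|z|_\Im=|z|$ when $|z|\notin q^\ZZ$. We refer to this as Liouville's theorem.

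\begin{Lemma}\label{lem-decay}
Let $f$ be analytic on $\Omega$ and bounded at infinity. Suppose that $\mu(r)=\sup_{|z|_\Im=r}\|f(z)\|$ is finite for all $r\in q^\QQ$. Then $f$ has a limit $f(\infty)$ at infinity, and
$$\|f(\infty)\|\leq\mu(r),\qquad\|f(z)-f(\infty)\|\leq\frac{r\mu(r)}{|z|_\Im}\quad\text{for }|z|_\Im\geq r.$$
\end{Lemma}

\begin{proof}
The set $\{|z|_\Im\geq r\}$ is the complement of disjoint disks $\{|z-\lambda|<r\}$ with $\lambda\in K_\infty$. A bounded set meets finitely many of them. Let
$$f_\lambda=\sum_{n\geq1}c_{\lambda,n}(z-\lambda)^{-n}$$
be the principal part of $f$ in such a disk. We have $|z|_\Im=r$ on the affinoid $\{|z-\lambda|\leq r,\ |z|_\Im\geq r\}$. The Mittag-Leffler decomposition on this affinoid gives $\|c_{\lambda,n}\|\leq r^n\mu(r)$. Hence $\|f_\lambda(z)\|\leq r\mu(r)/|z-\lambda|$.

The series $\sum_\lambda f_\lambda$ therefore converges uniformly on the bounded subsets of $\{|z|_\Im\geq r\}$, with norm at most $r\mu(r)/|z|_\Im$. The difference $f-\sum_\lambda f_\lambda$ has no principal parts, so it extends to an entire function. It is bounded at infinity, hence constant, and this constant is $f(\infty)$. Evaluating at a point with $|z|_\Im=r$ gives $\|f(\infty)\|\leq\mu(r)$.
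\end{proof}

\subsection{Moderate representations}
Let $W\subset V$ be the subspace of the vectors with bounded $U$-orbit. Then $V^b=\bigcap_{\gamma}\rho(\gamma)W$ is the largest moderate subrepresentation.

\begin{Lemma}\label{lem-moderate}
Every $f\in M_w^!(\rho)$ takes its values in $V^b$.
\end{Lemma}

\begin{proof}
If $u(z)$ is small, the vectors $\rho(T_a)f(z)=f(z+a)$ are bounded, because $u(z+a)=u(z)$. So $f(z)\in W$ for such $z$, and then for all $z$ by the identity theorem. The span of the values of $f$ is $\Gamma$-stable by (\ref{functional}).
\end{proof}

If $\rho$ is moderate then $\rho(B)$ is bounded, since $U$ has finite index in $B$. Hence $V$ has $B$-invariant norms. When one is chosen we write $\|\rho(S)\|=q^\kappa$. As $S^2\in B$, we have $\kappa\geq0$. If $\rho$ is bounded we choose a $\Gamma$-invariant norm, so that $\kappa=0$.

\begin{Lemma}\label{lem-growth}
If $\gamma=\sm abcd\in\Gamma$ and $c\neq0$, then $\|\rho(\gamma)^{\pm1}\|\leq(q|c|)^\kappa$.
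\end{Lemma}

\begin{proof}
Dividing $a$ by $c$, we write $\gamma=T_xS\gamma'$, where the lower left entry $xc-a$ of $\gamma'$ has smaller degree than $c$. By induction, $\gamma$ is a product of elements of $B$ and of at most $1+\deg c$ copies of $S$. The same applies to $\gamma^{-1}$.
\end{proof}

\section{Tame series and interpolation}\label{sec-tame}

We first recall the field of uniformizers of \cite[\S3]{PEL}, with short proofs since our $L$ is more general. For $L=\KK_\Sigma$ it is the field denoted there by $\mathfrak K_\Sigma$. We then identify tame series with polynomial maps on $A$.

\subsection{The field $\mathfrak K$}
For $i\geq0$ let $e_i(z)=\exp_C(\widetilde\pi z/\theta^i)$. These functions are $\FF_q$-linear and tend to $0$ uniformly on disks as $i\to\infty$. They satisfy
\begin{equation}\label{carlitz}
e_0=u^{-1},\qquad e_{i-1}=e_i^q+\theta e_i.
\end{equation}
For $j=\sum_{i\geq1}j_iq^{-i}\in\ZZ[\frac1p]\cap[0,1[$, written in base $q$, put $\mon^j=\prod_ie_i^{j_i}$. Let $\Tc$ be the space of the series $\sum_jc_j\mon^j$ in which the coefficients $c_j\in L$ are bounded, and the digit sums of the $j$ with $c_j\neq0$ are bounded. These are entire functions. The \emph{tame series} are the elements of $\mathcal T=\sum_{k\geq0}\Tc e_0^k$.

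\begin{Lemma}\label{lem-reduce}
A series of monomials $e_{i_1}\cdots e_{i_n}$, of bounded length $n$ and with bounded coefficients, belongs to $\mathcal T$. In particular $\mathcal T$ is a ring.
\end{Lemma}

\begin{proof}
In each monomial divisible by some $e_i^q$ with $i\geq1$, replace one such factor by $e_{i-1}-\theta e_i$. A given monomial arises from finitely many others, and the coefficients stay bounded. The rearrangement is allowed because the terms tend to $0$ on disks. The length of each modified monomial drops by $q-1$, so the process ends after finitely many rounds.
\end{proof}

\begin{Lemma}\label{lem-leading}
Let $\psi=\sum c_j\mon^j\in\Tc$, with the $c_j$ not all zero. There is a largest $j_0$ with $c_{j_0}\neq0$, and $|\psi|=|c_{j_0}|\,|u|^{-j_0}$ near infinity.
\end{Lemma}

\begin{proof}
Let $s$ bound the digit sums. A set of sums of at most $s$ negative powers of $q$ contains no infinite increasing sequence. So $j_0$ exists, and the other exponents are at most some $j_1<j_0$.

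Put $c=q^{1/(q-1)}$. By (\ref{carlitz}), $|e_i|>c$ implies $|e_0|=|e_i|^{q^i}$. For fixed $i$ this applies near infinity, since $e_0$ is a polynomial in $e_i$. It also shows that $|e_i|\leq c|e_0|^{q^{-i}}$ for all $i$ when $|e_0|\geq1$. Therefore $|\mon^{j_0}|=|e_0|^{j_0}$ near infinity, and the other monomials are bounded by $c^s|e_0|^{j_1}$.
\end{proof}

Consequently $\mathcal T[u]=\bigoplus_{n\in\ZZ}\Tc u^n$. Every non-zero element $\psi$ of this ring satisfies $|\psi|=C|u|^{v(\psi)}$ near infinity, with $C>0$. This defines a valuation $v$, whose values on $\Tc\setminus\{0\}$ lie in $]-1,0]$. The completion of $\mathcal T[u]$ is
$$\mathfrak K=\Big\{\sum_{n\geq n_0}\psi_nu^n:\ \psi_n\in\Tc\Big\}.$$
The valuation of a vector is the least valuation of its entries.

\begin{Lemma}\label{lem-field}
A closed subring of $\mathfrak K$ which contains $L((u))$ and all the $e_i$ is a field. In particular $\mathfrak K$ is a field.
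\end{Lemma}

\begin{proof}
The subring is a domain and $e_i$ is algebraic over $L((u))$, so $e_i$ is invertible in it. Every non-zero element is then of the form $c\,u^n\mon^j(1-x)$, with $c\in L^\times$ and $x$ in the subring, $v(x)>0$. We invert it by a geometric series.
\end{proof}

\subsection{Polynomial maps on $A$}
Write $a=\sum_ia_i\theta^i$ for $a\in A$. A \emph{bounded polynomial map} is a map $A\to L$ of the form
$$\varphi(a)=\sum_{n\leq s}\ \sum_{i_1,\ldots,i_n\geq0}\varphi_{i_1,\ldots,i_n}\,a_{i_1}\cdots a_{i_n},$$
with bounded coefficients.

\begin{Proposition}\label{prop-interpolation}
Restriction to $A$ is an isomorphism from $\Tc$ onto the space of bounded polynomial maps. Moreover, an entire function which is $o(e_0)$ is determined by its restriction to $A$.
\end{Proposition}

\begin{proof}
If an entire function $\psi=o(e_0)$ vanishes on $A$, then $\psi/e_0$ is entire and tends to $0$, so $\psi=0$. By Lemma \ref{lem-leading} this applies to $\Tc$.

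By linearity, $e_{i+1}(a)=\sum_{k\leq i}a_ke_{i+1-k}(1)$, and $|e_{i}(1)|=|\widetilde\pi|q^{-i}$ for $i\geq1$. Substituting, we see that the elements of $\Tc$ restrict to bounded polynomial maps.

The Anderson--Thakur series $\sum_{i\geq0}e_{i+1}(1)t^i$ has a dominant constant term, so its inverse is $\sum_kb_kt^k$ with $b_k\to0$. Hence $a_i=\sum_{j+k=i}b_ke_{j+1}(a)$. In the expression of $\varphi(a)$ this gives a series in the products $e_{j_1+1}(a)\cdots e_{j_n+1}(a)$, with the bounded coefficients
$$\sum_{k_1,\ldots,k_n}\varphi_{j_1+k_1,\ldots,j_n+k_n}\,b_{k_1}\cdots b_{k_n}.$$
By Lemma \ref{lem-reduce}, $\varphi$ is the restriction of an element of $\mathcal T$. Since $e_0$ vanishes on $A$, it is the restriction of an element of $\Tc$.
\end{proof}

Let $\mathcal R\subset\Tc$ be the subspace of the $\psi$ whose translates $\psi(z+a)$, $a\in A$, span a finite-dimensional space. By the last assertion of the proposition, this can be tested on $\psi|_A$. We set
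$$\mathfrak F=\Big\{\sum_{n\geq n_0}\psi_nu^n:\ \psi_n\in\mathcal R\Big\}\subset\mathfrak K.$$

\section{Quasi-periodic matrices and expansions at infinity}\label{sec-qp}

Here we prove parts (1), (2) and the first half of part (3) of Theorem A.

\subsection{The matrices $\Phi_\eta$}
For a homomorphism $\eta:A\to\GL_N(L)$ with bounded image, put
$$\Phi_\eta(z)=\widetilde\pi^{-1}e_0(z)\sum_{a\in A}\frac{\eta(a)}{z-a}.$$
Recall that $\sum_a(z-a)^{-1}=\widetilde\pi u$. The matrix $\Phi_\eta$ is entire, and the definition gives
\begin{equation}\label{phi-basic}
\Phi_\eta(a)=\eta(a),\qquad\Phi_\eta(z+a)=\eta(a)\Phi_\eta(z),\qquad\Phi_\eta=o(e_0).
\end{equation}

\begin{Proposition}\label{prop-phi}
We have $\det\Phi_\eta=1$ and $\Phi_\eta^{-1}={}^t\Phi_{\eta^*}$. The entries of $\Phi_\eta$ belong to $\mathcal R$, and they span $\mathcal R$ as $\eta$ varies.
\end{Proposition}

\begin{proof}
The $\eta(a)$ commute and satisfy $\eta(a)^p=I_N$. We may thus suppose them upper triangular and unipotent. Then so is $\Phi_\eta$, and $\det\Phi_\eta=1$.

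For $c\in A\setminus\{0\}$ we have
$$\sum_a\frac1{(z-a-c)(z-a)}=\frac1c\sum_a\Big(\frac1{z-a-c}-\frac1{z-a}\Big)=0.$$
Grouping the terms according to $a-b$, we obtain
$$\sum_a\frac{\eta(a)}{z-a}\cdot\sum_b\frac{\eta(-b)}{z-b}=\sum_a\frac{I_N}{(z-a)^2}.$$
The case of the trivial $\eta$ shows that the right-hand side is $(\widetilde\pi u)^2I_N$. This is the formula for the inverse.

Next, $\eta(a)=\prod_i(I_N+E_i(a_i))$, where $E_i(x)=\eta(x\theta^i)-I_N$ for $x\in\FF_q$. Each $E_i$ is given by a polynomial of degree less than $q$, without constant term, whose coefficients are strictly upper triangular and bounded independently of $i$. A product of $N$ such matrices vanishes. So the entries of $\eta$ are bounded polynomial maps, and their translates clearly span a finite-dimensional space. By (\ref{phi-basic}) and Proposition \ref{prop-interpolation}, the entries of $\Phi_\eta$ are in $\mathcal R$.

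Conversely, let $\psi\in\mathcal R$. The group $A$ acts on the span of the translates of $\psi|_A$ and preserves the supremum norm. This gives a bounded $\eta$ such that $\psi|_A$ is a linear combination of the entries of $\eta$. Then $\psi$ is the same combination of the entries of $\Phi_\eta$.
\end{proof}

\begin{Proposition}\label{prop-F}
The set $\mathfrak F$ is a complete subfield of $\mathfrak K$, distinct from $\mathfrak K$.
\end{Proposition}

\begin{proof}
It is a closed $L((u))$-submodule which contains $1$ and the $e_i$. The matrix $\Phi_{\eta\otimes\eta'}^{-1}(\Phi_\eta\otimes\Phi_{\eta'})$ is entire, periodic and $o(e_0^3)$. Subtracting its polar part in $u$ and using Liouville's theorem, we see that it is a polynomial in $e_0$. So the product of two elements of $\mathcal R$ lies in $\mathfrak F$. Thus $\mathfrak F$ is a ring, and a field by Lemma \ref{lem-field}.

The bounded polynomial map $\varphi(a)=\sum_ia_{2i}a_{2i+1}$ satisfies $\varphi(a+\theta^{2i})-\varphi(a)=a_{2i+1}$. It corresponds to an element of $\Tc$ which is not in $\mathcal R$.
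\end{proof}

\subsection{Expansions of modular forms}
By Lemma \ref{lem-moderate} we may suppose $\rho$ moderate. We write $\Phi=\Phi_\rho$ for the matrix attached to $\eta(a)=\rho(T_a)$. For $n\in\ZZ/(q-1)\ZZ$, let $V_n$ be the subspace of $V$ on which every $\rho(d_\nu)$ acts by $\nu^{-n}$. Note that $V^H=V^U\cap V_0$.

\begin{Theorem}\label{thm-expansion}
Every $f\in M_w^!(\rho)$ has a unique expansion
\begin{equation}\label{expansion}
f=\Phi\sum_{n\geq n_0}c_nu^n,\qquad c_n\in V_n,
\end{equation}
convergent near infinity. The map $f\mapsto\iota f=\sum_n(\Phi c_n)u^n\in\mathfrak F^{N\times1}$ is injective, and
\begin{align*}
f\in M_w(\rho)&\iff v(\iota f)\geq0\iff c_n=0\text{ for $n<0$, and }c_0\in V^H,\\
f\in S_w(\rho)&\iff v(\iota f)>0\iff c_n=0\text{ for }n\leq0.
\end{align*}
\end{Theorem}

\begin{proof}
The function $\Phi^{-1}f$ is periodic and $O(u^{-k})$ for some $k$, which gives the expansion. We have $f(\nu z)=\rho(d_\nu)f(z)$, $\Phi(\nu z)=\rho(d_\nu)\Phi(z)\rho(d_\nu)^{-1}$ and $u(\nu z)=\nu^{-1}u(z)$. Hence $c_n\in V_n$. Since $\Phi(0)=I_N$, the map $\iota$ is injective.

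Suppose that $c_{n_0}\neq0$. Then $f=\Phi c_{n_0}u^{n_0}+o(u^{n_0})$ and $-1<v(\Phi c_{n_0})\leq0$. So $\|f\|$ has the exact order $|u|^{v(\iota f)}$, with $n_0-1<v(\iota f)\leq n_0$. It remains to see when $\Phi c_0$ is bounded at infinity. By Liouville's theorem it is then constant, so $c_0\in V^U$ by (\ref{phi-basic}). Conversely, $c_0\in V^U$ gives $\Phi c_0=c_0$.
\end{proof}

Each entry of $f$ differs from the truncation of its series at the index $k$ by $o(u^k)$. By Lemma \ref{lem-leading} this property determines the series. So the series depends only on the entry as a function, and it is compatible with sums and products. For representations of the first kind, $\iota$ is the embedding of \cite{PEL}.

\section{Differential operators}

We prove part (4) of Theorem A, which is also needed in the next section. Put $\epsilon=\DD_1(\Delta)/\Delta$, $\epsilon_0=1$, and $\epsilon_i=(-1)^{i-1}\DD_{i-1}(\epsilon)$ for $i\geq1$. Define
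$$\partial_n^{(w)}f=\sum_{i=0}^n\binom{w+n-1}i\epsilon_i\,\DD_{n-i}(f).$$
Up to the factor $(-\widetilde\pi)^{-n}$, these are the operators of Bosser and Pellarin \cite{BP} used in \cite[\S6.3]{PEL}. We include the formal computation for completeness.

\begin{Theorem}\label{thm-serre}
For every $\rho$ and $n\geq1$, the operator $\partial_n^{(w)}$ maps $M_w(\rho)$ to $S_{w+2n}(\rho\det^{-n})$.
\end{Theorem}

\begin{proof}
Let $\gamma\in\Gamma$ and $X=c/(cz+d)$. With $x=y/(1-Xy)$ we have
$$\gamma(z+x)=\gamma(z)+\det(\gamma)J_\gamma(z)^{-2}y,\qquad J_\gamma(z+x)=J_\gamma(z)(1-Xy)^{-1}.$$
Expanding $f(\gamma(z+x))$ in powers of $y$ gives, for every analytic $f$,
\begin{equation}\label{derivative-law}
\det(\gamma)^n\,\DD_n(f)|_{w+2n}\gamma=\sum_{j=0}^n\binom{w+n-1}jX^j\,\DD_{n-j}(f|_w\gamma).
\end{equation}
The weight of $\Delta$ is $-1$ modulo $p$, so $\det(\gamma)\,\epsilon|_2\gamma=\epsilon-X$. As $\DD_k(X)=(-1)^kX^{k+1}$, formula (\ref{derivative-law}) yields
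$$\det(\gamma)^i\,\epsilon_i|_{2i}\gamma=\sum_{j=0}^i\binom ij(-X)^j\epsilon_{i-j}.$$
We insert both formulas in $\det(\gamma)^n(\partial_n^{(w)}f)|_{w+2n}\gamma$. The coefficient of $\epsilon_kX^s\DD_{n-k-s}(f|_w\gamma)$ is
$$\binom{w+n-1}k\binom{w+n-1-k}s\sum_{j=0}^s(-1)^j\binom sj,$$
which vanishes for $s>0$. The result is thus $\partial_n^{(w)}(f|_w\gamma)$. This proves the functional equation.

The function $|\cdot|_\Im$ is constant on the open disk of center $z$ and radius $|z|_\Im$. If $f$ is bounded at infinity, Cauchy's inequalities therefore give $\DD_k(f)=O(|z|_\Im^{-k})$. Since $\epsilon=O(u)$, we also get $\epsilon_i\to0$ for $i\geq1$. Hence $\partial_n^{(w)}f\to0$.
\end{proof}

\section{Structure of the spaces of modular forms}\label{sec-structure}

In \S\S\ref{sec-vanishing}--\ref{sec-dimensions} we prove Theorem B and complete the proof of Theorem A. We suppose there that $\rho$ is moderate, as Lemma \ref{lem-moderate} allows. Other coefficient rings are treated in \S\ref{sec-banach}, and Theorem C is proved in \S\ref{sec-negative}.

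\subsection{Vanishing in low weight}\label{sec-vanishing}

\begin{Proposition}\label{prop-vanishing}
We have $M_w(\rho)=0$ for $w<-\kappa(\rho)$ and $S_w(\rho)=0$ for $w<2-\kappa(\rho)$. If $\rho$ is bounded, then $M_0(\rho)=V^\Gamma$.
\end{Proposition}

\begin{proof}
Choose a $B$-invariant norm, and let $f\in M_w(\rho)$ be non-zero. The function $\|f\|$ is $A$-periodic. By (\ref{translate}) and the identity theorem, the numbers $\mu(r)$ of Lemma \ref{lem-decay} are finite and positive.

Let $q^{-1}\leq r\leq1$. By (\ref{translate}), $\mu(r)$ can be computed on the points $z'$ with $|z'|=|z'|_\Im=r$. Such a point is $S(z)$ with $|z|=|z|_\Im=1/r$, and $f(z')=z^w\rho(S)f(z)$. Hence
\begin{equation}\label{reflection}
\mu(r)\leq q^\kappa r^{-w}\mu(1/r),\qquad q^{-1}\leq r\leq1.
\end{equation}
In particular $\mu(q^{-1})\leq q^{\kappa+w}\mu(q)$. Lemma \ref{lem-decay} gives $\mu(q)\leq\mu(q^{-1})$, so $\kappa+w\geq0$. For a cusp form it gives $\mu(q)\leq q^{-2}\mu(q^{-1})$, so $\kappa+w\geq2$. We then take the infimum over the norms.

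If $\rho$ is bounded and $w=0$, then $\|f\|$ is $\Gamma$-invariant. Every orbit meets $\{|z|_\Im\geq1\}$, so $\mu(r)\leq\mu(1)$ for all $r$. Letting $r\to0$ in Lemma \ref{lem-decay}, we see that $f$ is constant.
\end{proof}

\subsection{Poincar\'e series}

\begin{Lemma}\label{lem-poincare}
Let $w>\kappa(\rho)$, and let $Z:\CC_\infty\to V$ be entire, with $Z|_{w,\rho}\beta=Z$ for all $\beta\in B$. Then
$$\mathcal P(Z)=\sum_{\gamma\in B\backslash\Gamma}Z|_{w,\rho}\gamma$$
is analytic on $\Omega$ and satisfies (\ref{functional}), and $\mathcal P(Z)-Z\to0$ at infinity.
\end{Lemma}

\begin{proof}
Choose a $B$-invariant norm with $\kappa<w$. The non-trivial cosets correspond to the coprime pairs $(c,d)$ with $c\neq0$, up to $\FF_q^\times$. If $|z|_\Im\geq r$, then $|\gamma(z)|_\Im\leq1/r$ for these cosets, by (\ref{imaginary}). The periodic function $\|Z\|$ is bounded on $\{|\cdot|_\Im\leq1/r\}$ by a constant $C_r$, by (\ref{translate}). Lemma \ref{lem-growth} now gives
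$$\|(Z|_{w,\rho}\gamma)(z)\|\leq C_rq^\kappa|z|_\Im^{-\kappa}|cz+d|^{\kappa-w}\leq C_rq^\kappa|z|_\Im^{-w}.$$
The first bound gives uniform convergence on affinoids, and the second gives the limit.
\end{proof}

The limit $f(\infty)$ of a modular form lies in $V^H$. Taking for $Z$ a constant in $V^H$, we obtain
\begin{equation}\label{eisenstein}
M_w(\rho)=S_w(\rho)\oplus\mathcal P(V^H),\qquad\mathcal P(V^H)\cong V^H\qquad(w>\kappa(\rho)).
\end{equation}

\subsection{The free module theorem}
Write $\mathbf M(\rho)=\bigoplus_wM_w(\rho)$ and $\mathbf S(\rho)=\bigoplus_wS_w(\rho)$. We choose the basis of $V$ so that its $i$-th vector lies in $V_{m_i}$.

\begin{Theorem}\label{thm-free}
The graded $L[g,\Delta]$-modules $\mathbf M(\rho)$ and $\mathbf S(\rho)$ are free of rank $N$. The second has a basis $F_1,\ldots,F_N$, of weights $k_1,\ldots,k_N$, such that the matrix $F=(F_1,\ldots,F_N)$ satisfies
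\begin{equation}\label{shape-F}
F=\Phi\Diag(u^{m_1},\ldots,u^{m_N})\,Y,\qquad Y\in\GL_N(L[[u^{q-1}]]).
\end{equation}
\end{Theorem}

\begin{proof}
With the notation of (\ref{expansion}), define
\begin{align*}
\ini(f)&=c_1+\cdots+c_{q-1}\in V&&\text{on }S_w(\rho),\\
\ini(f)&=(c_0,\ c_1+\cdots+c_{q-1})\in V^H\oplus V/V^H&&\text{on }M_w(\rho).
\end{align*}
Both targets have dimension $N$. Let $W_w$ denote either $S_w(\rho)$ or $M_w(\rho)$, with the corresponding map. By Theorem \ref{thm-expansion}, $\ini(gf)=\ini(f)$, and the kernel of $\ini$ on $W_w$ is $\Delta W_{w-q^2+1}$. The spaces $\ini(W_w)$ thus increase with $w$. They vanish for small $w$ by Proposition \ref{prop-vanishing}.

Choose $F_1,\ldots,F_r$, of weights $k_i$, such that for each $w$ the $\ini(F_i)$ with $k_i\leq w$ form a basis of $\ini(W_w)$. Then $r\leq N$, and induction on $w$ shows that the $F_i$ generate the module. Suppose that $\sum_ip_i(g,\Delta)F_i=0$ is a non-trivial homogeneous relation. After dividing by a power of $\Delta$, we may suppose that some $p_i(1,0)$ is non-zero. But $\sum_ip_i(1,0)\ini(F_i)=0$, a contradiction. So the module is free of rank $r$.

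We show that $r=N$ for $\mathbf S(\rho)$, which implies the same for $\mathbf M(\rho)\supset\mathbf S(\rho)$. Let $x\in V_m$ with $1\leq m\leq q-1$. Apply Lemma \ref{lem-poincare}, in some weight $w>\kappa(\rho)$, to the entire function $Z=\Phi\,u^{m-2(q-1)}x$. The function $\Phi^{-1}(\mathcal P(Z)-Z)$ is periodic and $o(u^{-1})$, hence a power series in $u$. Therefore
$$\Delta^2\mathcal P(Z)=\Phi\big(u^mx+O(u^q)\big).$$
This is a cusp form, and $\ini$ sends it to $x$. So $r=N$.

Finally, the conditions $c_n\in V_n$ give (\ref{shape-F}) with a power series $Y$ in $u^{q-1}$. Its constant term $(\ini(F_1),\ldots,\ini(F_N))$ is invertible.
\end{proof}

\begin{Corollary}\label{cor-dense}
The entries of the weak modular forms, for all $\rho$ and $w$, span a dense subspace of $\mathfrak F$.
\end{Corollary}

\begin{proof}
The closure of the span is stable under $h^{\pm1}$, hence under $L((u))$. By (\ref{shape-F}) it contains the entries of $\Phi_\rho$ for every moderate $\rho$. In view of Proposition \ref{prop-phi}, it suffices to embed a given bounded representation $\eta$ of $U\cong A$ in a moderate representation of $\Gamma$.

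Let $W$ be the representation of $B$ induced by $\eta$. Let $B$ act on $L[G_0]$ through the reduction $B\to B_0$ modulo $\theta$. Then $W\otimes L[G_0]$ is a bounded representation of $B$, whose restriction to $U$ contains $\eta$. It is free over $L[B_0]$, so as a $B_0$-module it is isomorphic to $L[G_0]^{\dim W}$. The action of $B_0$ therefore extends to $G_0$, and (\ref{nagao}) gives an action of $\Gamma$. We split it under the center.
\end{proof}

\subsection{Dimensions}\label{sec-dimensions}

\begin{Lemma}\label{lem-weights}
The matrix $F$ has an analytic inverse on $\Omega$. We have $\sum_ik_i=(q+1)\sum_im_i$, and $k_i\equiv n_i\pmod{q^2-1}$ after reordering.
\end{Lemma}

\begin{proof}
Let $\mathcal O$ be the ring of analytic functions $\Omega\to L$. By Theorem \ref{thm-serre}, $h^{n(q-2)}\partial_n^{(k_i)}F_i$ lies in $\mathbf S(\rho)$. As $h$ is a unit of $\mathcal O$, induction on $n$ gives $\DD_n(F)=FQ_n$ with $Q_n\in\mathcal O^{N\times N}$. Taking determinants in $F(z+x)=F(z)\sum_nQ_n(z)x^n$, we find
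$$\DD_n(\det F)\in\mathcal O\det F\quad\text{for all }n.$$
Consider a connected affinoid of $\Omega$, with scalars extended to $L$. A zero of $\det F$ at one of its $\overline L$-points would have infinite order. This is impossible, since $\det F\neq0$ by (\ref{shape-F}). So $\det F$ is a unit on every such affinoid, and hence in $\mathcal O$.

By (\ref{shape-F}) and $\det\Phi=1$, the function $h^{-\sum m_i}\det F$ and its inverse are bounded at infinity. They are modular forms of opposite weights for two characters of $\Gamma$. These characters are bounded, because $\Gamma$ is generated by elements of finite order. By Proposition \ref{prop-vanishing} the weights are zero, which gives the value of $\sum_ik_i$.

Let ${}^t(\xi,1)$ be an eigenvector of $\gamma_1$ for $\zeta$. Then $\xi\in\Omega$ is fixed by $\gamma_1$, and $J_{\gamma_1}(\xi)=\zeta$. Hence $\rho(\gamma_1)F_i(\xi)=\zeta^{-k_i}F_i(\xi)$. The $F_i(\xi)$ form a basis of $V$, and the congruences follow.
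\end{proof}

\begin{Lemma}\label{lem-dual}
The columns of $F^\vee=h^q\,{}^tF^{-1}$ form a basis of $\mathbf S(\rho^\vee)$, with weights $q(q+1)-k_i$.
\end{Lemma}

\begin{proof}
The functional equations follow from $F(\gamma(z))=\rho(\gamma)F(z)\Diag(J_\gamma(z)^{k_i})$. By Proposition \ref{prop-phi}, ${}^t\Phi_\rho^{-1}=\Phi_{\rho^\vee}$. So
$$F^\vee=\Phi_{\rho^\vee}\Diag(u^{q-m_i})\,(h/u)^q\,{}^tY^{-1},$$
and the columns are cusp forms. The integers attached to $\rho^\vee$ in place of the $m_i$ are the $q-m_i$. By Lemma \ref{lem-weights}, the weights of the columns of $F^\vee$ have the same sum as those of a basis of $\mathbf S(\rho^\vee)$. The determinant of the transition matrix is then non-zero and of weight $0$, so it lies in $L^\times$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion is Theorem \ref{thm-free}, and (3) is Proposition \ref{prop-vanishing}. The part of weight $(q-1)x$ of $L[g,\Delta]$ has dimension $\max(0,1+\lfloor\frac x{q+1}\rfloor)$. Write $w-k_i=(q-1)x_i$ and $y_i=1+\lfloor\frac{x_i}{q+1}\rfloor$. Then
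$$2-w-\big(q(q+1)-k_i\big)=(q-1)(-x_i-q-2),\qquad1+\Big\lfloor\frac{-x_i-q-2}{q+1}\Big\rfloor=-y_i.$$
By Theorem \ref{thm-free} and Lemma \ref{lem-dual},
$$\dim S_w(\rho)=\sum_i\max(0,y_i),\qquad\dim S_{2-w}(\rho^\vee)=\sum_i\max(0,-y_i).$$
The difference is $\sum_iy_i$, which equals $d_w(\rho)$ by Lemma \ref{lem-weights}. This proves (1).

Dual norms show that $\kappa(\rho^\vee)\leq\kappa(\rho)$. If $w>\kappa(\rho)$, then $S_{2-w}(\rho^\vee)=0$ by (3), and (2) follows from (1) and (\ref{eisenstein}).
\end{proof}

\subsection{Other coefficient rings}\label{sec-banach}
In this subsection $V$ is any $\CC_\infty$-Banach space on which $\Gamma$ acts by linear isometries, with a degree. Definition \ref{def-modular} still makes sense, and (\ref{reflection}) and (\ref{eisenstein}) hold with $\kappa=0$ and the same proofs.

For $w\geq1$, let $\mathcal I_w(V)$ be the space of the functions
$$\sum_{\lambda\in\FF_q}\sum_{j=1}^{w-1}x_{\lambda,j}(z-\lambda)^{-j},\qquad x_{\lambda,j}\in V.$$
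The next result is a version of Teitelbaum's residue isomorphism \cite{TEI}.

\begin{Proposition}\label{prop-banach}
For $w\geq1$, the space $\mathcal I_w(V)$ is stable under $G_0$, and $\varphi\mapsto\mathcal Q(\varphi)=\sum_{\gamma\in G_0\backslash\Gamma}\varphi|_{w,\rho}\gamma$ is an isomorphism $\mathcal I_w(V)^{G_0}\to S_w(\rho)$.
\end{Proposition}

\begin{proof}
Let $\|\cdot\|_0$ be the supremum norm on $\Omega_0=\{|z|=|z|_\Im=1\}$. The analytic functions on $\Omega_0$ are the orthogonal sum of $\mathcal I_w(V)$ and of the closed span of the $z^nx$ and $(z-\lambda)^{-j}x$, with $n\geq0$ and $j\geq w$. Both summands are stable under $B_0$. They are stable under $S$, because
$$z^n|_wS=\pm z^{-w-n},\qquad(z-\lambda)^{-j}|_wS=\pm z^{j-w}(1+\lambda z)^{-j}.$$
The projection $\pi$ onto $\mathcal I_w(V)$ therefore maps $S_w(\rho)$ to $\mathcal I_w(V)^{G_0}$.

Let $f\in S_w(\rho)$, so that $\mu(1)=\|f\|_0$. The proof of Lemma \ref{lem-decay}, with $r=1$, gives
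$$f=\sum_{a\in A}\sum_{n\geq1}c_{a,n}(z-a)^{-n},\qquad\|c_{a,n}\|\leq\mu(1).$$
The terms with $a\notin\FF_q$ have norm at most $\mu(1)/q$ on $\Omega_0$. The $c_{a,n}$ are also Laurent coefficients of $f$ on the annulus $q^{-1}<|z-a|<1$. For $q^{-1}<r<1$, formula (\ref{reflection}) and Lemma \ref{lem-decay} give $\|c_{a,n}\|\leq r^n\mu(r)\leq r^{n+1-w}\mu(1)$. So $\|c_{a,n}\|\leq\mu(1)/q$ for $n\geq w$. Thus $\|f-\pi f\|_0\leq\|f\|_0/q$, and $\pi$ is injective on $S_w(\rho)$.

The terms of $\mathcal Q(\varphi)$ are the $\rho(\gamma)^{-1}x_{\lambda,j}(az+b)^{-j}(cz+d)^{j-w}$, where $\sm abcd=T_{-\lambda}\gamma$. Both exponents are negative, so the series converges on affinoids. The terms are uniformly $O(|z|_\Im^{-1})$, so the sum is a cusp form. On $\Omega_0$ we have $|az+b|=\max(|a|,|b|)$, whence $\|\mathcal Q(\varphi)-\varphi\|_0\leq\|\varphi\|_0/q$. Consequently $\pi\mathcal Q$ is an automorphism of the Banach space $\mathcal I_w(V)^{G_0}$. As $\pi$ is injective, $\mathcal Q$ is bijective.
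\end{proof}

Suppose for example that $\rho$ has coefficients in $\FF_q[\underline t_\Sigma][d^{-1}]$ for a non-zero polynomial $d$, as is the case for the first kind. The invariants in Proposition \ref{prop-banach} and in (\ref{eisenstein}) are defined by linear equations over $\FF_q(\underline t_\Sigma)$. So $M_w(\rho)$ has a $\KK_\Sigma$-basis with values in the completion of $\CC_\infty[\underline t_\Sigma][d^{-1}]$, which is contained in the field $\LL_\Sigma$ of \cite{PEL}. The dimensions over $\LL_\Sigma$ are therefore also those given by Theorem B.

\subsection{Cusp forms of negative weight}\label{sec-negative}
Drinfeld modular curves have a second uniformization, by a Schottky group; see Reversat \cite{REV} and Cornelissen, Kato and Kontogeorgis \cite{CKK}. Our examples come from comparing the two.

We use the following facts. For $d\geq1$, the principal congruence subgroup $\Gamma(\theta^d)$ acts freely on $\Omega$. The compactification $X$ of the quotient is a Mumford curve, and $s=1/e_d$ is a local parameter at the cusp $\infty$ \cite[\S2]{GR}. For large $d$ its genus is at least $2$. Its universal analytic covering is then a domain $\Omega'\subset\mathbb P^1$, and every automorphism of $X$ lifts to a homography of $\Omega'$ \cite[VII.1]{GP}.

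\begin{proof}[Proof of Theorem C]
Take $d\geq k+2$ large. As $\Omega$ is simply connected for analytic coverings, the \'etale map $\Omega\to X$ lifts to an \'etale map $\phi:\Omega\to\Omega'$. Two lifts of the same map differ by an element of the Schottky group. Hence there is a homomorphism $r:\Gamma\to\operatorname{PGL}_2(\CC_\infty)$ with $\phi\circ\gamma=r(\gamma)\circ\phi$.

The covering splits over a small disk around the cusp, and the sets $\{|z|_\Im\geq c\}$ are connected. So, near infinity, $\phi$ is the composition of $s$ with an open immersion of a disk. We choose the coordinate of $\mathbb P^1$ so that the center goes to $\infty$. Then
$$\phi=\alpha s^{-1}+\alpha_0+\alpha_1s+\cdots,\qquad\alpha\neq0.$$
It follows that $r(T_a)=1$ for $a\in\theta^dA$, and that $\phi'\to\alpha\widetilde\pi\theta^{-d}\neq0$ at infinity. The function $\phi$ has no pole on $\Omega$, since $\infty$ lies over a cusp. Its derivative has no zero, since $\phi$ is \'etale.

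Let $\sigma$ be the composition of $r$ with the representation $\Sym^2\otimes\det^{-1}$ of $\operatorname{PGL}_2$, and put
$$f=\frac1{\phi'}\,{}^t(\phi^2,\phi,1).$$
The chain rule gives $f(\gamma(z))=J_\gamma(z)^{-2}\det(\gamma)\sigma(\gamma)f(z)$. By Lemma \ref{lem-leading}, $\|f\|=O(|s|^{-2})=O(|u|^{-2q^{-d}})$.

Let $f^{(k)}$ and $\rho_k$ be obtained from $f$ and $\sigma$ by raising the entries to the power $q^k$. Then $hf^{(k)}$ satisfies (\ref{functional}) for $\rho_k$ in weight $q+1-2q^k$. It is $O(|u|^{1-2q^{k-d}})$, so it is a cusp form. The last assertion follows by multiplying it by the elements of $\CC_\infty[g,\Delta]$.
\end{proof}

\section{Hecke operators}\label{sec-hecke}

In this section we prove Theorem D. We first study polynomial representations. We then show that a Hecke operator at $P$ yields a representation of $\SL_2(A[1/P])$.

\subsection{Polynomial representations}
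Let $\chi$ be $\FF_q$-linear. The entries of $\det(\gamma)I_n=\chi(a)\chi(d)-\chi(b)\chi(c)$ are polynomials in those of $\rho_\chi(\gamma)$, and $\det^{q-1}=1$. The same then holds for the entries of $\rho_\chi(\gamma)^{-1}$. So the class of polynomial representations is stable under sums, duals, tensor products and subquotients.

A representation embeds in a power of the space spanned by its matrix coefficients. It follows that a polynomial representation is a subquotient of a sum of tensor powers of $\rho_\chi$, over any field containing $\chi$ and the coefficients of the polynomials.

\begin{Lemma}\label{lem-first-kind}
Let $k=\FF_q(\underline t_\Sigma)$ with $\Sigma\neq\emptyset$. A representation $\rho:\Gamma\to\GL_N(k)$ is polynomial if and only if it is a subquotient of a representation of the first kind.
\end{Lemma}

\begin{proof}
The condition is sufficient by the above. Conversely, let $\rho$ be polynomial. The entries of $\chi(\theta)$ and the coefficients of the polynomials solve a system of algebraic equations over $k$ in finitely many unknowns. By the Nullstellensatz, we can choose them in a finite extension $k'$.

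We replace $\chi$ by its restriction of scalars to $k$, and apply a $k$-linear projection $k'\to k$ to the coefficients of the resulting polynomials. Adding a block $a\mapsto a(t_i)$ makes $\chi$ injective. Then $\rho$ is a subquotient, over $k$, of a sum of tensor powers of $\rho_\chi$. We keep only those which have the degree of $\rho$.
\end{proof}

We need a rigidity statement of a familiar type; compare \cite{SER}, and \cite{BR} for Chevalley groups of higher rank. It rests on Serre's theorem \cite[Th\'eor\`eme 2]{SER}: for $R=A[1/P]$, every subgroup of finite index of $\SL_2(R)$ contains the principal congruence subgroup of a non-zero ideal of $R$.

\begin{Lemma}\label{lem-rigid}
If the restriction of $\rho$ to $\SL_2(A)$ extends to $\SL_2(R)$, then $\rho$ is polynomial.
\end{Lemma}

\begin{proof}
We work over $\overline L$ and denote the extension by $\sigma$. The ring $R$ is Euclidean, and it is a finite module over $R_0=\FF_p[P^{\pm2}]$. So $\SL_2(R)$ is generated by $S$, by $\beta=\Diag(P,P^{-1})$ and by finitely many $T_x$. We put $T_x^-=\sm10x1=ST_{-x}S^{-1}$.

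\emph{Step 1: unipotent matrices.} The Zariski closure $\mathbf U$ of $\{\sigma(T_x):x\in R\}$ is commutative and killed by $p$. Its coordinate ring is therefore generated by additive functions \cite[Theorem 3.4.7]{SPR}. Conjugation by $\sigma(\beta)$ preserves $\mathbf U$ and the degree of polynomials in the matrix entries. Hence there is a finite-dimensional space $W_0$ of additive maps $R\to\overline L$, stable under the substitutions $x\mapsto P^{\pm2}x$, such that the entries of $\sigma(T_x)$ are polynomials in elements of $W_0$. We may suppose that $W_0$ contains the inclusion $R\subset\overline L$.

The maps $x\mapsto\ell(bx)$, with $\ell\in W_0$ and $b\in R$, span a space $W$. It has finite dimension because $R$ is finite over $R_0$. Define a ring homomorphism $\chi:R\to\operatorname{End}(W)$ by $(\chi(b)\ell)(x)=\ell(bx)$. As $\ell(b)=(\chi(b)\ell)(1)$, there is a polynomial map $Q$ with
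$$\sigma(T_x)=Q(\chi(x)),\qquad x\in R.$$

\emph{Step 2: the open cell.} Let $\gamma=\sm abcd\in\SL_2(R)$, with $\chi(c)$ invertible. We claim that
\begin{equation}\label{cell}
\sigma(\gamma)=Q\big(\chi(a-1)\chi(c)^{-1}\big)\cdot\sigma(S)Q(-\chi(c))\sigma(S)^{-1}\cdot Q\big(\chi(d-1)\chi(c)^{-1}\big).
\end{equation}
Choose a finitely generated ring $D\subset\overline L$ over which $\sigma$, $\chi$, $Q$ and $\chi(c)^{-1}$ are defined. Its maximal ideals have finite residue fields and zero intersection. It suffices to prove (\ref{cell}) modulo each of them.

After this reduction, let $I\neq0$ be the kernel of $\chi$. Then $c$ is a unit of the finite ring $R/I$, and $\sigma(T_x^-)=I_N$ for $x\in I$. By Serre's theorem, $\sigma$ factors through $\SL_2(R/J)$ for a non-zero ideal $J\subset I$. Since $a$ and $c$ are coprime, the Chinese remainder theorem gives $x\in I$ such that $c+xa$ is a unit modulo $J$. Replacing $\gamma$ by $T_x^-\gamma$ changes neither side of (\ref{cell}). We may thus suppose that $c$ is a unit modulo $J$. In $\SL_2(R/J)$ we then have $\gamma=T_{(a-1)/c}\,T_c^-\,T_{(d-1)/c}$, which proves the claim.

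\emph{Step 3: gluing.} Let $\mathbf G$ be the Zariski closure of $\rho_\chi(\SL_2(R))$. It lies in a special linear group, so it is closed in the space of matrices. Formula (\ref{cell}) defines a morphism $\psi$ on a non-empty open subset $\mathbf O\subset\mathbf G$, with $\psi(\rho_\chi(\gamma))=\sigma(\gamma)$ whenever $\rho_\chi(\gamma)\in\mathbf O$. The translates $\rho_\chi(\gamma)\mathbf O$ cover $\mathbf G$. The morphisms $y\mapsto\sigma(\gamma)\psi(\rho_\chi(\gamma)^{-1}y)$ agree on the points of the dense subgroup, so they glue. The entries of $\sigma$ are therefore polynomials in those of $\rho_\chi$.

Diagonalizing $\chi(\FF_q)$, we see that $\chi$ is a direct sum of maps obtained from $\FF_q$-algebra maps by raising the entries to powers of $p$. We may replace $\chi$ by the sum of these $\FF_q$-algebra maps. Finally, $\rho(\gamma)=\rho(d_\nu)\sigma(d_\nu^{-1}\gamma)$ on the coset $\{\det\gamma=\nu\}$ of $\Gamma$, whose characteristic function is $1-(\det\gamma-\nu)^{q-1}$. So $\rho$ is polynomial.
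\end{proof}

\subsection{The coefficients of a Hecke operator}
From now on $\rho$ is moderate. Let $\Gamma_0(P)$ be the subgroup of the matrices of $\Gamma$ with $P\mid c$.

\begin{Lemma}\label{lem-intertwine}
Let $(C_\delta)$ be a Hecke operator at $P$, and let $C=C_{\delta_0}$. Then every $C_\delta$ lies in $\rho(\Gamma)C\rho(\Gamma)$, and
\begin{equation}\label{intertwine}
C\rho(\delta_0\gamma\delta_0^{-1})=\rho(\gamma)C,\qquad\gamma\in\Gamma_0(P).
\end{equation}
\end{Lemma}

\begin{proof}
For $\gamma\in\Gamma$ and $\delta\in\Lambda_P$, write $\delta\gamma=\gamma_\delta\delta^\gamma$ with $\gamma_\delta\in\Gamma$ and $\delta^\gamma\in\Lambda_P$. This defines a transitive action on $\Lambda_P$, and the stabilizer of $\delta_0$ is $\Gamma_0(P)$.

The functions $\Delta_\delta=\Delta|_{q^2-1}\delta$ are pairwise distinct. Indeed, by transitivity it is enough to compare $\Delta_{\delta_0}=\Delta(Pz)$ with the others, and it decays faster at infinity.

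Suppose that some constant matrices $E_\delta$ satisfy $\sum_\delta E_\delta\,f|_w\delta=0$ for all the cusp forms $f$. Apply this to $\Delta^kf$ for all $k\geq0$. The Vandermonde determinant of the $\Delta_\delta$ is non-zero, so $E_\delta\,f|_w\delta=0$ for each $\delta$. Since $\det F\neq0$, all the $E_\delta$ vanish.

The image of a cusp form $f$ under (\ref{hecke-shape}) satisfies (\ref{functional}), that is,
$$\sum_\delta C_\delta\rho(\gamma_\delta)\,f|_w\delta^\gamma=\rho(\gamma)\sum_\delta C_\delta\,f|_w\delta.$$
Hence $C_\delta\rho(\gamma_\delta)=\rho(\gamma)C_{\delta^\gamma}$. Both assertions follow by taking $\delta=\delta_0$.
\end{proof}

\begin{Lemma}\label{lem-density}
For all but finitely many $P$, the groups $\Gamma$, $\Gamma_0(P)$ and $\delta_0\Gamma_0(P)\delta_0^{-1}$ have the same invariant subspaces in $V$.
\end{Lemma}

\begin{proof}
Let $\mathbf G$ be the Zariski closure of $\rho(\Gamma)$, and let $\Gamma^\circ$ be the preimage of its identity component. The image of $\Gamma^\circ\cap\SL_2(A)$ in $\SL_2(A/P)$ is normal, of index at most $[\Gamma:\Gamma^\circ]$. For large $|P|$ it is the whole group, because the proper normal subgroups are central. Both of our subgroups contain the $d_\nu$ and the principal congruence subgroup of level $P$. So they have finite index and meet every coset of $\Gamma^\circ$. Their images are therefore dense in $\mathbf G$.
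\end{proof}

\subsection{Proof of Theorem D}

\begin{proof}[Proof of parts (1) and (2)]
Let $V'$ and $V''$ be the kernel and the image of $C$. They are $\Gamma$-stable: this is trivial in case (1), and it follows from (\ref{intertwine}) and Lemma \ref{lem-density} in case (2). By Lemma \ref{lem-intertwine}, all the $C_\delta$ have kernel $V'$ and image $V''$. It remains to show that $V/V'$ and $V''$ are polynomial.

By Ihara's theorem \cite[II.1.4]{TREES}, $\SL_2(R)$ is the amalgam of $\SL_2(A)$ and $\delta_0^{-1}\SL_2(A)\delta_0$ along their intersection $\Gamma_0(P)\cap\SL_2(A)$. View $C$ as an isomorphism $V/V'\to V''$. Let the first factor act on $V''$ by $\rho$, and let $\delta_0^{-1}\gamma\delta_0$ act by $C\rho(\gamma)C^{-1}$. The two actions agree on the intersection, by (\ref{intertwine}). They define a representation $\sigma$ of $\SL_2(R)$ which extends $V''$. The representation $\gamma\mapsto C^{-1}\sigma(\delta_0^{-1}\gamma\delta_0)C$ of $\SL_2(R)$ extends $V/V'$. We conclude by Lemma \ref{lem-rigid}.
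\end{proof}

\begin{proof}[Proof of part (3)]
If $\rho$ has non-zero Hecke operators at infinitely many primes, it is polynomial by (2). Putting $\chi(\theta)$ in triangular form, we see that $\rho$ is a composition factor of a representation $\sigma$ of the shape (\ref{tensor}). Choose $\sigma$ with $\sum s_i$ minimal, and then with the least number of factors.

For the standard representation of $\GL_2$, the product $\Sym^s\otimes\Sym^{s'}$ has a filtration with quotients $\Sym^{s+s'}$ and $\det\otimes\Sym^{s-1}\otimes\Sym^{s'-1}$. So the $\chi_i$ are distinct, by minimality. For $s\geq p$, the representation $\Sym^s$ is a quotient of $\Sym^{s-p}\otimes\Sym^p$. Moreover $\Sym^p(\rho_{\chi_i})$ has a filtration with quotients $\rho_{\chi_i^p}$ and $\det(\rho_{\chi_i})\otimes\Sym^{p-2}(\rho_{\chi_i})$. So $s_i<p$, again by minimality.

The images of the $\chi_i$ generate a finitely generated ring. Specialize it to a finite field in such a way that the $\chi_i$ remain distinct. They become distinct embeddings of finitely many residue fields $A/P_j$, and $\SL_2(A)$ maps onto $\prod_j\SL_2(A/P_j)$. By Brauer and Nesbitt \cite{BN}, a tensor product of representations $\Sym^{s}$ with $s<p$, twisted by distinct embeddings of a finite field, is absolutely irreducible for $\SL_2$ of that field. The specialization of $\sigma$ is thus absolutely irreducible, and so is $\sigma$. Hence $\rho\cong\sigma$.

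Conversely, let $\rho$ be as in (\ref{tensor}). For $\delta\in A^{2\times2}$ with non-zero determinant, let $\nu(\delta)$ be the leading coefficient of $\det\delta$. We extend $\rho$ to this monoid by the same formula, with $\nu^m$ in place of $\det^m$. Put
$$C_\delta=\rho\big(\nu(\delta)^{-1}\det(\delta)\,\delta^{-1}\big).$$
Then $f\mapsto C_\delta\,f|_w\delta$ is a right action of the monoid which extends $|_{w,\rho}$, and $C_{\delta_0}=\rho\sm100P\neq0$ for every $P$.

For monic $a$, let $\mathsf T_a$ be the sum of these maps over the cosets $\Gamma\delta$ with $\det\delta\in a\FF_q^\times$. It preserves (\ref{functional}). An upper triangular representative multiplies $|z|_\Im$ by a constant, so $\mathsf T_a$ preserves $M_w(\rho)$ and $S_w(\rho)$. As in \cite[\S4.3]{PEL}, the relations of the Hecke ring give $\mathsf T_a\mathsf T_b=\mathsf T_{ab}$ for coprime $a,b$, and show that $\mathsf T_P\mathsf T_{P^n}-\mathsf T_{P^{n+1}}$ is a multiple of the integer $|P|$. This integer is zero in $L$, so the system is totally multiplicative.
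\end{proof}

\begin{thebibliography}{99}

\bibitem{BER} G. Berger. \emph{Hecke operators on noncongruence subgroups.} C. R. Acad. Sci. Paris S\'er. I 319 (1994), 915--919.

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert. \emph{Non-Archimedean analysis.} Springer, 1984.

\bibitem{BP} V. Bosser and F. Pellarin. \emph{On certain families of Drinfeld quasi-modular forms.} J. Number Theory 129 (2009), 2952--2990.

\bibitem{BR} M. Boyarchenko and I. A. Rapinchuk. \emph{On abstract representations of the groups of rational points of algebraic groups in positive characteristic.} arXiv:1603.03271.

\bibitem{BN} R. Brauer and C. Nesbitt. \emph{On the modular characters of groups.} Ann. of Math. 42 (1941), 556--590.

\bibitem{CF} L. Candelori and C. Franc. \emph{Vector-valued modular forms and the modular orbifold of elliptic curves.} Int. J. Number Theory 13 (2017), 39--63.

\bibitem{CG} Y.-T. Chen and O. Gezmi\c{s}. \emph{On Drinfeld modular forms of higher rank and quasi-periodic functions.} arXiv:2101.11819.

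\bibitem{COR} G. Cornelissen. \emph{Drinfeld modular forms of weight one.} J. Number Theory 67 (1997), 215--228.

\bibitem{CKK} G. Cornelissen, F. Kato and A. Kontogeorgis. \emph{Discontinuous groups in positive characteristic and automorphisms of Mumford curves.} Math. Ann. 320 (2001), 55--85; correction, 2019.

\bibitem{FP} J. Fresnel and M. van der Put. \emph{Rigid analytic geometry and its applications.} Birkh\"auser, 2004.

\bibitem{GEK} E.-U. Gekeler. \emph{On the coefficients of Drinfeld modular forms.} Invent. Math. 93 (1988), 667--700.

\bibitem{GR} E.-U. Gekeler and M. Reversat. \emph{Jacobians of Drinfeld modular curves.} J. Reine Angew. Math. 476 (1996), 27--93.

\bibitem{GP} L. Gerritzen and M. van der Put. \emph{Schottky groups and Mumford curves.} Lecture Notes in Math. 817, Springer, 1980.

\bibitem{GOS} D. Goss. \emph{$\pi$-adic Eisenstein series for function fields.} Compositio Math. 41 (1980), 3--38.

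\bibitem{KM} M. Knopp and G. Mason. \emph{Vector-valued modular forms and Poincar\'e series.} Illinois J. Math. 48 (2004), 1345--1366.

\bibitem{MM} C. Marks and G. Mason. \emph{Structure of the module of vector-valued modular forms.} J. London Math. Soc. 82 (2010), 32--48.

\bibitem{PEL1} F. Pellarin. \emph{Values of certain $L$-series in positive characteristic.} Ann. of Math. 176 (2012), 2055--2093.

\bibitem{PEL} F. Pellarin. \emph{The analytic theory of vectorial Drinfeld modular forms.} Mem. Amer. Math. Soc. 312 (2025), no. 1581. Theorems and sections are quoted from the preprint arXiv:1910.12743.

\bibitem{PP} F. Pellarin and R. Perkins. \emph{Vectorial Drinfeld modular forms over Tate algebras.} Int. J. Number Theory 14 (2018), 1729--1783.

\bibitem{REI} I. Reiner. \emph{A new type of automorphism of the general linear group over a ring.} Ann. of Math. 66 (1957), 461--466.

\bibitem{REV} M. Reversat. \emph{Sur les rev\^etements de Schottky des courbes modulaires de Drinfeld.} Arch. Math. 66 (1996), 378--387.

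\bibitem{SER} J.-P. Serre. \emph{Le probl\`eme des groupes de congruence pour $\SL_2$.} Ann. of Math. 92 (1970), 489--527.

\bibitem{TREES} J.-P. Serre. \emph{Trees.} Springer, 1980.

\bibitem{SPR} T. A. Springer. \emph{Linear algebraic groups.} Second edition, Birkh\"auser, 1998.

\bibitem{TEI} J. Teitelbaum. \emph{The Poisson kernel for Drinfeld modular curves.} J. Amer. Math. Soc. 4 (1991), 491--511.

\bibitem{THO} J. G. Thompson. \emph{Hecke operators and noncongruence subgroups} (with a letter from J.-P. Serre). In: Group theory (Singapore, 1987), de Gruyter, 1989, 215--224.

\end{thebibliography}

\end{document}
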